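# A short proof of the (4,3) coherence theorem for the plactic monoid of type C

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meha proved that the generating 3-cells of the column presentation of the symplectic plactic monoid have shape at most (4,3). His proof parametrises all highest weight products of columns by labelled trees and computes insertions on these trees. We give a proof that needs no parametrisation, no insertion formula and no case analysis. It follows one property of a column, that of containing $1,\dots,a$, through three rewriting steps.

## 1. Introduction

The plactic monoid $Pl(C_n)$ has a *column presentation* $\mathbf{ACol}_\bullet$. Its generators are the non-empty admissible columns. Its rules replace two adjacent columns that do not form a tableau by their insertion tableau. Adjoining an empty column $\epsilon$ gives a length-preserving variant $\mathbf{ACol}$, which presents Meha's decorated plactic monoid $Pl^{\mathbb N}(C_n)$. Full definitions are given below.

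**Theorem** (Meha [8, Theorem 6.5 and Corollary 6.7]). *Let $n\ge1$. The presentations $\mathbf{ACol}$ and $\mathbf{ACol}_\bullet$ are finite and convergent. In either one, let $t\cdot u\cdot v$ be the source of a critical branching. Then:*

- *the reduction to normal form that starts with $t\cdot u$ has at most four steps;*
- *the reduction to normal form that starts with $u\cdot v$ has at most three steps.*

*These pairs of reductions are the generating 3-cells of coherent presentations of $Pl^{\mathbb N}(C_n)$ and $Pl(C_n)$, respectively.*

**Previous work.** Convergence of $\mathbf{ACol}_\bullet$ is due to Hage [3] and to Cain, Gray and Malheiro [1]. In type A, Hage and Malbos [4] showed that the 3-cells have shape at most (3,3).

The only proof of the (4,3) bound that I know is Meha's [8]. After reducing to highest weight, it introduces *C-trees* and proves that they are in bijection with the highest weight products of columns. It then computes their normal forms by insertion and treats the two reductions separately. The sequel [9] extends the reduction to highest weight to general crystal presentations, where the shapes of the cells still have to be computed at highest weight.

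**What is new.** The contribution is the proof, specifically Lemma 1 and the argument for Proposition 4. These replace the theory of C-trees and the computations in [8, §§4–6]. We never determine the triples of highest weight.

Three ideas are borrowed:

- the empty column, from [8], which follows Lebed [6];
- the reduction to highest weight, from [1, 8];
- the observation that a bound of 3 on one side gives a bound of 4 on the other, from Dehornoy and Guiraud [2].

We quote only the basic description of $Pl(C_n)$ by tableaux and Squier's theorem. Both are also inputs to [8]. Everything else, including the two-column lemma and convergence, is proved here.

## 2. Background

### Crystal operators

Words are over the alphabet $1<\dots<n<\bar n<\dots<\bar1$. Let $\mathrm{wt}_i(w)$ be the number of letters $i$ in $w$ minus the number of letters $\bar i$, and put $\mathrm{wt}_{n+1}=0$.

Fix $1\le i\le n$. If $i<n$, mark the letters $i,\overline{i+1}$ of $w$ with $+$ and the letters $i+1,\bar i$ with $-$. If $i=n$, mark $n$ with $+$ and $\bar n$ with $-$. In the resulting sequence of signs, cancel factors $+-$ until the *reduced signature* $-^r+^s$ remains.

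The operator $e_i$ replaces the letter carrying the last remaining $-$ by its predecessor in the alphabet. The operator $f_i$ replaces the letter carrying the first remaining $+$ by its successor. They are undefined when there is no such sign, and they are mutually inverse partial maps.

The *crystal graph* has an edge $w\to f_iw$ labelled $i$. Write $w\equiv w'$ if some isomorphism of connected components sends $w$ to $w'$. This is the plactic congruence, and $Pl(C_n)$ is the quotient by it. A word is *highest* if no $e_i$ is defined on it.

The following properties are immediate from the definitions.

**(S1)** Equivalent words have the same reduced signatures, since $r$ and $s$ count how often $e_i$ and $f_i$ can be applied. So if one is highest, so is the other. They also have the same weight, since $s-r=\mathrm{wt}_i-\mathrm{wt}_{i+1}$.

**(S2)** An operator acts on a product of words by acting on one factor. Whether it is defined, and on which factor it acts, depend only on the reduced signatures of the factors.

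**(S3)** A word is highest if and only if each of its prefixes satisfies $\mathrm{wt}_1\ge\dots\ge\mathrm{wt}_n\ge0$. In particular, prefixes of highest words are highest. Every word can be made highest by applying operators $e_i$, since each application lowers a letter.

### Columns and tableaux

A *column* is a strictly increasing word $c=c_1\cdots c_{|c|}$, and $|c|$ is its *height*. It is *admissible* if, for every $a\le n$, at most $a$ of its letters lie in $\{1,\dots,a,\bar a,\dots,\bar1\}$. From now on all columns are admissible, and the empty column $\epsilon$ is allowed. For $0\le a\le n$ put
$$[a]=12\cdots a,\qquad\text{so that }[0]=\epsilon .$$

A *string* is a finite sequence of columns, written with dots between them. The terms weight, highest and equivalent refer to its underlying word.

A pair $c\cdot d$ is *normal* if it satisfies the two conditions below. This is written $d\preceq c$ in [8], where, as here, tableaux are read from right to left.

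**(T1)** $|c|\le|d|$, and $d_i\le c_i$ for all $i\le|c|$.

**(T2)** There are no $1\le i\le j\le n$ and $1\le p\le q<r\le s\le|c|$ such that $d_p=i$, $c_s=\bar i$, one of $(c_q,c_r)$ and $(d_q,d_r)$ equals $(j,\bar j)$, and $(q-p)+(s-r)\ge j-i$.

All we use about (T2) is that it holds whenever $c$ has no barred letter.

A string is *normal* if all its adjacent pairs are normal. A *tableau* is a normal string of non-empty columns, and its *shape* is its sequence of heights. Thus a normal string is a tableau preceded by some copies of $\epsilon$.

We quote two standard facts.

**(F1)** (Kashiwara–Nakashima [5, Theorem 4.5.1].) The tableaux of a given shape form a connected component of the crystal graph. Its only highest element is the tableau whose columns all have the form $[a]$.

**(F2)** (Lecouvey [7, Proposition 3.1.2].) Every word is equivalent to exactly one tableau.

Lecouvey's insertion algorithm computes the tableau in (F2). In particular, the insertion $(c\leftarrow d)$ is the tableau equivalent to $cd$. We do not need the algorithm itself.

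By (S2) and the one-column case of (F1), the operators $e_i$ and $f_i$ act on strings and preserve the height of each column. By (F1) they preserve normality. Being mutually inverse, they also preserve non-normality.

## 3. Two columns

Write $c\supseteq[a]$ if the column $c$ contains the letters $1,\dots,a$. Equivalently, $|c|\ge a$ and $c_i=i$ for all $i\le a$.

**Lemma 1.** *Let $c,d,c',d'$ be columns and let $0\le a\le n$.*

1. *If $c\cdot d$ is normal and $c\supseteq[a]$, then $d\supseteq[a]$.*
2. *If $d\supseteq[a]$, then $[a]\cdot d$ is normal.*
3. *If $c\cdot d\equiv c'\cdot d'$ and $c,d\supseteq[a]$, then $c',d'\supseteq[a]$.*

*Proof.* (1) For $i\le a$, condition (T1) gives $i\le d_i\le c_i=i$.

(2) Condition (T1) is clear, and $[a]$ has no barred letter.

(3) By admissibility, neither $c$ nor $d$ contains any of $\bar1,\dots,\bar a$. Hence $\mathrm{wt}_i(c'd')=\mathrm{wt}_i(cd)=2$ for $i\le a$. A column contains $i$ at most once, so both $c'$ and $d'$ contain $i$. ∎

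The next statement is a form of the two-column lemma of [1, 3].

**Lemma 2.** *Every pair $c\cdot d$ is equivalent to a unique normal pair $N(c\cdot d)$. If $c\cdot d$ is highest, then $N(c\cdot d)=[a]\cdot[b]$ with $a\le b$. If $c\cdot d$ is not normal, then the first column of $N(c\cdot d)$ is shorter than $c$.*

*Proof.* Uniqueness follows from (F2). Let $T$ be the tableau equivalent to $c\cdot d$. Applying the same $e_i$ to $c\cdot d$ and to $T$ keeps them equivalent and affects neither heights nor normality. So we may assume that both are highest.

By (F1), each column of $T$ then contains $1$ and does not contain $\bar1$. Hence $T$ has $\mathrm{wt}_1(cd)\le2$ columns. Padding $T$ on the left with empty columns gives $N(c\cdot d)=[a]\cdot[b]$ with $a\le b$.

By Lemma 1(3), $c,d\supseteq[a]$. So either $a<|c|$, or $c=[a]$ and $c\cdot d$ is normal by Lemma 1(2). ∎

Let $N_j$ be the map on strings that applies $N$ to the columns in positions $j$ and $j+1$. It preserves the equivalence class, so it sends highest strings to highest strings.

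**Lemma 3.** *Each $N_j$ commutes with each $e_i$, and hence with each $f_i$.*

*Proof.* Consider the strings $w\cdot(c\cdot d)\cdot w'$ and $w\cdot N(c\cdot d)\cdot w'$. By (S1) and (S2), either $e_i$ is undefined on both, or it acts on the same one of the three factors in both. If that factor is $w$ or $w'$, there is nothing to prove. Otherwise $e_iN(c\cdot d)$ is a normal pair equivalent to $e_i(c\cdot d)$, so it equals $N(e_i(c\cdot d))$. ∎

## 4. Three columns

**Proposition 4.** *For all columns $t,u,v$, the string $N_2N_1N_2(t\cdot u\cdot v)$ is normal.*

*Proof.* By Lemma 3 and (S3), we may assume that $t\cdot u\cdot v$ is highest. The three steps then have the form
$$
t\cdot u\cdot v\ \xrightarrow{\,N_2\,}\ t\cdot x\cdot y\ \xrightarrow{\,N_1\,}\ [a]\cdot[b]\cdot y\ \xrightarrow{\,N_2\,}\ [a]\cdot x'\cdot y',\qquad a\le b,
$$
by Lemma 2, because $t\cdot x$ is a prefix of a highest string and so is highest. Now apply Lemma 1.

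- Since $[a]\cdot[b]\equiv t\cdot x$, part (3) gives $x\supseteq[a]$.
- Since $x\cdot y$ is normal, part (1) gives $y\supseteq[a]$.
- Since $[b]\cdot y\equiv x'\cdot y'$, part (3) gives $x'\supseteq[a]$.

So $[a]\cdot x'$ is normal by part (2). The pair $x'\cdot y'$ is normal by construction. ∎

## 5. Proof of the theorem

In our notation the two presentations are as follows.

- $\mathbf{ACol}$ has all columns as generators. It has one rule $c\cdot d\Rightarrow N(c\cdot d)$ for each non-normal pair. By definition it presents $Pl^{\mathbb N}(C_n)$.
- $\mathbf{ACol}_\bullet$ has the non-empty columns as generators. It has one rule $c\cdot d\Rightarrow(c\leftarrow d)$ for each non-normal pair of generators. The right-hand side is $N(c\cdot d)$ with its empty columns erased.

Both are finite.

**Convergence.** By Lemma 2, a rewriting step either lowers the number of columns, or keeps that number and lowers the sequence of heights lexicographically. So both systems terminate.

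The irreducible strings are the normal ones. Steps preserve the equivalence class, and in $\mathbf{ACol}$ they also preserve the number of columns. By (F2), each string therefore reduces to exactly one irreducible string. Hence both systems are convergent.

In $\mathbf{ACol}_\bullet$, two strings reduce to the same tableau exactly when they are equivalent. Since every letter is a column, $\mathbf{ACol}_\bullet$ presents $Pl(C_n)$.

**Critical branchings.** The rules have distinct left-hand sides, all of length two. So the critical branchings correspond to the strings $w=t\cdot u\cdot v$ in which neither $t\cdot u$ nor $u\cdot v$ is normal.

A reduction of $w$ to normal form is determined by its first step. Indeed, after any step, either fewer than three columns remain or the pair just produced is normal. In both cases at most one step is available next.

**The bounds in $\mathbf{ACol}$.** Apply Proposition 4 to $w$ and to $N_1w$. It shows that
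$$N_2N_1N_2\,w\qquad\text{and}\qquad N_2N_1N_2N_1\,w$$
are normal. Each application of an $N_j$ is a rewriting step or an identity. So the reduction starting with $u\cdot v$ has at most three steps, and the one starting with $t\cdot u$ has at most four.

**The bounds in $\mathbf{ACol}_\bullet$.** Let $t,u,v$ be non-empty, and erase every $\epsilon$ from the two reductions just obtained. A step on two non-empty columns becomes a step of $\mathbf{ACol}_\bullet$. This includes the first step of each reduction. Every other step has the form $c\cdot\epsilon\Rightarrow\epsilon\cdot c$ and becomes an identity. The final string becomes a tableau. So the same bounds hold.

**Coherence.** Squier's theorem [10] states that a convergent presentation becomes coherent when one adds, for each critical branching, one 3-cell between two reductions that complete it to a common target. That is, these 3-cells generate all relations between the relations. Applying this to the reductions above completes the proof. ∎

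## 6. The bounds are attained

For completeness we check sharpness with a family of examples. The case $k=1$ is Meha's [8, Example 6.4].

Let $1\le k<n$, put $m=k+1$, and consider the columns
$$x=1\cdots(k-1)\,m,\qquad v=1\cdots(k-1)\,m\,\bar m,\qquad v'=1\cdots k\,\bar m .$$
By Lemma 2, the value of $N$ on a highest pair can be read off from its weight. The four pairs below are highest by (S3), and we obtain
$$
\begin{aligned}
N([b]\cdot[a])&=[a]\cdot[b]\quad(a\le b), & N([k]\cdot x)&=[k-1]\cdot[m],\\
N([k]\cdot v)&=[k-1]\cdot[k], & N([m]\cdot v')&=[k]\cdot[k].
\end{aligned}
$$
Applying $f_k$ to the last identity gives $N([m]\cdot v)=x\cdot[k]$.

The two reductions of $w=[m]\cdot[k]\cdot v$ are therefore
$$
w\Rightarrow[k]\cdot[m]\cdot v\Rightarrow[k]\cdot x\cdot[k]\Rightarrow[k-1]\cdot[m]\cdot[k]\Rightarrow[k-1]\cdot[k]\cdot[m]
$$
and
$$
w\Rightarrow[m]\cdot[k-1]\cdot[k]\Rightarrow[k-1]\cdot[m]\cdot[k]\Rightarrow[k-1]\cdot[k]\cdot[m].
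$$

Taking $k=1$ gives a cell of shape exactly (4,3) in $\mathbf{ACol}$ for every $n\ge2$. For $k=2$ no empty column occurs, so $\mathbf{ACol}_\bullet$ has a cell of shape exactly (4,3) for every $n\ge3$.

## References

[1] A. J. Cain, R. D. Gray and A. Malheiro, *Crystal monoids & crystal bases: rewriting systems and biautomatic structures for plactic monoids of types $A_n$, $B_n$, $C_n$, $D_n$, and $G_2$*, J. Combin. Theory Ser. A 162 (2019), 406–466.

[2] P. Dehornoy and Y. Guiraud, *Quadratic normalization in monoids*, Internat. J. Algebra Comput. 26 (2016), 935–972.

[3] N. Hage, *Finite convergent presentation of plactic monoid for type C*, Internat. J. Algebra Comput. 25 (2015), 1239–1263.

[4] N. Hage and P. Malbos, *Knuth's coherent presentations of plactic monoids of type A*, Algebr. Represent. Theory 20 (2017), 1259–1288.

[5] M. Kashiwara and T. Nakashima, *Crystal graphs for representations of the q-analogue of classical Lie algebras*, J. Algebra 165 (1994), 295–345.

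[6] V. Lebed, *Plactic monoids: a braided approach*, J. Algebra 564 (2020), 325–352.

[7] C. Lecouvey, *Schensted-type correspondence, plactic monoid, and jeu de taquin for type $C_n$*, J. Algebra 247 (2002), 295–331.

[8] U. Meha, *C-trees and a coherent presentation for the plactic monoid of type C*, arXiv:2006.03456 (2020).

[9] U. Meha, *Coherence for plactic monoids via rewriting theory and crystal structures*, arXiv:2111.11579 (2021).

[10] C. C. Squier, F. Otto and Y. Kobayashi, *A finiteness condition for rewriting systems*, Theoret. Comput. Sci. 131 (1994), 271–294.
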